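\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\db}{\bar{\rm d}}
\newcommand{\dv}{{\rm d}_{\rm v}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cL}{{\cal L}}
\newcommand{\cW}{{\cal W}}
\newcommand{\HH}{\mathbb H}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\bf Gauging Higher Derivatives:\\ General Multiplets and General Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauge-invariant actions with any number of derivatives are determined for tensor gauge fields of any rank. For a compact group, all Lorentz-covariant gauge multiplets are classified, and their covariant derivatives and field strengths are constructed. Modulo strictly invariant terms, every invariant action is shown to be a Chern--Simons form built on the symmetry algebra of the vacuum, and a formula for the space of these forms is derived. The formula also holds for every linear gauge transformation with constant coefficients. For a symmetric tensor with $\delta b=\partial^N\lambda$, the nonlinear Lorentz-invariant Chern--Simons terms occur only in $2k-1$ dimensions, where they correspond to the $(N-1)$-regular multigraphs on $k$ vertices.
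\end{abstract}

\section{Introduction}

Utiyama's prescription makes a first-order Lagrangian gauge invariant by means of a vector potential.$^{1)}$ Hamamoto extended it to second-order Lagrangians.$^{2)}$ He added a symmetric tensor gauge field, postulated its transformation law, and found the Lagrangians whose variation vanishes identically. Three questions are left by that work: what happens at higher orders, which other laws are possible, and which further Lagrangians are allowed when only the action has to be invariant.

For ordinary connections much is known. The strictly invariant Lagrangians of any order are given by the higher-order Utiyama theorem.$^{3),4)}$ Local BRST cohomology shows that the remaining ones are Chern--Simons terms,$^{5)}$ and there are related results for $p$-forms and spin two.$^{6)}$ Gauge multiplets without a vector potential, which occur in the theory of fractons,$^{7),8)}$ are not covered by these theorems. Particular Chern--Simons terms have been constructed for them,$^{9)}$ including a Lorentz-invariant one for rank two in three dimensions.$^{10)}$ Rovere has studied the BRST cohomology for rank two and found the anomalies in two and four dimensions.$^{11)}$ We know of no classification of invariant actions for a general multiplet.

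Here we answer the three questions together. We classify the Lorentz-covariant multiplets of a compact group and find all their smooth invariant actions, in any dimension $D\ge3$. The main result is Theorem 3, a formula for the actions that have no strictly invariant Lagrangian. It needs no Lorentz invariance, and it applies equally to any linear gauge law with constant coefficients.

Several of our tools are borrowed. Describing fields by actions of jet groups is the method of gauge-natural bundles.$^{3)}$ Regarding gauge fields as coset coordinates, and expressing the higher tensors through the vector, goes back to Ivanov and Ogievetsky.$^{12)}$ Connections with values in the symmetry algebra of the vacuum are used for fractons and higher spins.$^{8),13)}$ We also use the relation between invariant variational complexes and Lie algebra cohomology,$^{14),15)}$ and Cartan's model and transgression formula.$^{16)}$

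In \S2 the invariance identities are turned into a cohomology problem. The multiplets are found in \S3 and brought to a normal form in \S4. Strictly invariant Lagrangians are obtained in \S5, and all the others in \S6. In \S7 the Lorentz-invariant ones are listed. A summary is given in \S8.

\section{Identities}

Space-time is flat, and the fields $\Phi$ are commuting, with values in a finite-dimensional vector space. A local function is a smooth function of $\Phi$ and finitely many of its derivatives, with no explicit dependence on $x$. Equality up to the divergence of a local function is written $\simeq$. Groups, including the Lorentz group, are connected unless reflections are mentioned.

Consider a gauge transformation
\begin{equation}
\delta_\lambda\Phi=\sum_{|J|\le N}\partial_J\lambda^a\,T^J_a(\Phi),
\label{law}
\end{equation}
where $J$ is a multi-index. A Lagrangian $\cL$ is {\it strictly invariant} if $\delta_\lambda\cL\equiv0$. If $E$ is its Euler--Lagrange expression, then in general
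\begin{equation}
\delta_\lambda\cL\simeq\lambda^a{\cal N}_a,\qquad
{\cal N}_a=\sum_J(-\partial)_J\,(E\cdot T^J_a).
\end{equation}
The action is invariant when the Noether identities ${\cal N}_a\equiv0$ hold. The difference between the two requirements is measured by
\begin{equation}
{\cal C}=\frac{\{\mbox{Lagrangians with invariant action}\}}
{\{\mbox{strictly invariant Lagrangians}\}+\{\mbox{divergences}\}} .
\end{equation}

Let $\dv$ be the exterior derivative in the variables $\partial_J\Phi$. It anticommutes with $\dd=\dd x^\mu\partial_\mu$. Let $\Omega^r$ be the space of $r$-forms in the $\dv\partial_J\Phi$ with local coefficients, and $W^r\subset\Omega^r$ the subspace annihilated by all $\delta_\lambda$. Both are modules over the polynomial ring $R=\mathbb R[\partial_1,\dots,\partial_D]$.

For an $R$-module $X$, we write $H^q(X)$ for the cohomology of $\dd$ on $q$-forms in $\dd x$ with coefficients in $X$. Thus $H^D(X)=X/\partial X$, where $\partial X=\sum_\mu\partial_\mu X$. For a complex of $R$-modules, $\HH^n$ denotes the cohomology of the sum of $\dd$ and the given differential. A free module has $H^q=0$ for $q<D$, by exactness of the Koszul complex. Hence
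\begin{equation}
\HH^{D+j}(X)=\mbox{the $j$th cohomology of }X/\partial X
\label{free}
\end{equation}
for a complex of free modules.

The modules $\Omega^r$ and $W^r$ are free for $r\ge1$. To see this, let $\xi^\mu$ be the derivation that annihilates functions and sends $f(\partial)\dv\Phi$ to $(\partial f/\partial\partial_\mu)\dv\Phi$. The $\xi^\mu$ commute, are locally nilpotent, and satisfy
\begin{equation}
[\xi^\mu,\partial_\nu]=r\,\delta^\mu_\nu\qquad\mbox{on }\Omega^r.
\label{fock}
\end{equation}
They also commute with $\delta_\lambda$. Indeed, the derivation $[\xi^\mu,\delta_\lambda]$ commutes with $\partial_\nu$ and vanishes on functions, and it vanishes on $\dv\Phi$ because (\ref{law}) contains no derivative of $\Phi$. Now (\ref{fock}) is the algebra of annihilation and creation operators, so the Fock decomposition gives $X=R\otimes\ker\xi$ for both $X=\Omega^r$ and $X=W^r$. In particular $W^r/\partial W^r$ injects into $\Omega^r/\partial\Omega^r$. For $r=1$, $\ker\xi$ consists of the forms $E\cdot\dv\Phi$.

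We use two standard facts.$^{14)}$ First, $\dv(E\cdot\dv\Phi)$ is a divergence if and only if $E$ is an Euler--Lagrange expression, namely that of $\int_0^1\Phi\cdot E(t\Phi)\,\dd t$. Second, a Lagrangian with $E=0$ is a constant plus a divergence. The formulas behind both facts introduce no explicit $x$ and respect Lorentz covariance.

By (\ref{free}), $\HH^{D+1}(W^{\ge1})$ is therefore the space of invariant Euler--Lagrange forms $E\cdot\dv\Phi$. The exact sequence
\[
W^0/\partial W^0\longrightarrow\HH^{D+1}(W^{\ge1})
\longrightarrow\HH^{D+1}(W)\longrightarrow0
\]
shows that $\HH^{D+1}(W)$ is this space modulo the forms that come from strictly invariant Lagrangians.

Finally, $\delta_\lambda(E\cdot\dv\Phi)$ is the Euler--Lagrange form of $\lambda^a{\cal N}_a$. It vanishes for all $\lambda$ exactly when the ${\cal N}_a$ are constants, and these constants can be read off at $\Phi=0$. We obtain
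\begin{equation}
{\cal C}=\ker\bigl(\nu:\HH^{D+1}(W)\to\fg^*\bigr),\qquad
\nu(E)(\lambda)=E\cdot\delta_\lambda\Phi\big|_{\Phi=0},
\label{Cker}
\end{equation}
where $\lambda$ is a constant element of the gauge algebra $\fg$.

\section{Gauge fields}

A gauge transformation acts at $x$ through its Taylor series $g(x+y)$. Let $\fm$ be the ideal of formal series in $y$ without constant term. The series truncated at order $N$ form a group $K\rtimes G$, where $K$ is the simply connected nilpotent group with Lie algebra $\fg\otimes\fm/\fm^{N+1}$.

By a {\it gauge multiplet} we mean a finite set $B$ of Lorentz tensors with three properties:
\begin{itemize}
\item[(i)] $K\rtimes G$ acts smoothly and Lorentz covariantly on the values of $B$;
\item[(ii)] constant transformations fix $B=0$;
\item[(iii)] any value of $B$ at a point can be transformed to zero.
\end{itemize}
The action may be nonlinear. Property (iii) is what distinguishes gauge fields from matter fields.

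The space of values is then $K/H$, with $H$ the stabilizer of zero. This space is simply connected, so $H$ is connected. The multiplet is thus determined, up to a change of coordinates, by a subalgebra $\fh\subset\fg\otimes\fm$ which contains $\fg\otimes\fm^{N+1}$ and is invariant under $G$ and the Lorentz group.

Let $G$ be compact, so that $\fg=\fg'\oplus\fz$, with $\fz$ the centre and $\fg'=\bigoplus_i\fg_i$ a sum of simple algebras. As $G$-modules, the $\fg_i$ are nontrivial, inequivalent and absolutely irreducible. Therefore
\begin{equation}
\fh=\fh_\fz\oplus\bigoplus_i\fg_i\otimes\fa_i ,
\label{h}
\end{equation}
with Lorentz-invariant subspaces $\fh_\fz\subset\fz\otimes\fm$ and $\fa_i\subset\fm$. Since $[\fg_i,\fg_i]=\fg_i$, closure of $\fh$ is equivalent to $\fa_i\fa_i\subset\fa_i$.

The image of $\fa_i$ in the vector representation $\fm/\fm^2$ is either zero or everything. In the second case, products of elements of $\fa_i$ span every $\fm^n/\fm^{n+1}$. Then $\fa_i=\fm$, and $\fg_i$ does not act on $B$ at all. We exclude such ungauged simple factors. The remaining conditions are
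\begin{equation}
\fm^{N+1}\subset\fa_i\subset\fm^2,\qquad \fa_i\fa_i\subset\fa_i,\qquad
\fz\otimes\fm^{N+1}\subset\fh_\fz .
\label{a}
\end{equation}

Conversely, such data define a multiplet. For each $n\ge1$, choose a Lorentz-invariant complement $\fc_{i,n}$, in the homogeneous polynomials of degree $n$, to the space of lowest terms of degree $n$ of elements of $\fa_i$. Solving degree by degree, one finds that each coset in the $i$th factor of $K/H$ has a representative
\begin{equation}
\exp Z,\qquad Z\in\fg_i\otimes\bigoplus_n\fc_{i,n}.
\label{coord}
\end{equation}
It is unique, because the lowest term of the difference of two solutions would also be the lowest term of an element of $\fh$. The coefficients of $Z$ are the required tensors. The central factor of $K/H$ is already a vector space.

For a noncompact group we take (\ref{h}) and (\ref{a}) as assumptions, and allow the $\fg_i$ to be arbitrary Lie algebras. This includes Hamamoto's multiplet for every $G$: it has $\fg'=\fg$ and $\fa=\fm^3$. Its extension to rank $N$ has $\fa=\fm^{N+1}$.

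\section{Decomposition of the gauge fields}

Write $\lambda=\lambda'+\lambda''$ according to $\fg=\fg'\oplus\fz$. The central part of $B$ is a field $b$ with values in $(\fz\otimes\fm)/\fh_\fz$. It is shifted by the class of $\lambda''(x+y)-\lambda''(x)$, so that $\delta b=P(\partial)\lambda''$ for a constant-coefficient operator $P$.

Let $B'$ be the rest of $B$. Since $\fa_i\subset\fm^2$, all representatives of the coset $B'$ have the same linear term $y^\mu A_\mu$. Left multiplication by $g$ gives $A\to gAg^{-1}+\dd g\,g^{-1}$, so $A$ is a connection. Define a $G'$-valued series $u(y)$ by
\begin{equation}
y^\mu\frac{\partial u}{\partial y^\mu}=y^\mu A_\mu(x+y)\,u,\qquad u(0)=1.
\label{u}
\end{equation}
Its coefficients are fixed recursively as polynomials in $A$ and its derivatives. By uniqueness of the solution,
\begin{equation}
u(y)\to g(x+y)\,u(y)\,g(x)^{-1}.
\label{utr}
\end{equation}

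The coset $u^{-1}\cdot B'$ has no linear term. By (\ref{coord}) there is a unique $Y\in\bigoplus_{i,\,n\ge2}\fg_i\otimes\fc_{i,n}$ with
\begin{equation}
B'=(u\,e^Y)\cdot0 .
\label{Y}
\end{equation}
Equation (\ref{utr}) gives $Y\to g(x)Yg(x)^{-1}$. The change of variables $B'\leftrightarrow(A,Y)$ is local in both directions, so it preserves divergences and both kinds of invariance. We have proved the following.

\begin{theorem}
The gauge multiplets of a compact group with no ungauged simple factor are those given by Lorentz-invariant data (\ref{h}), (\ref{a}). An invertible, local, Lorentz-covariant redefinition turns each of them into a connection $A$, abelian tensor fields $b$, and adjoint matter fields $Y$.
\end{theorem}

We now add matter in any linear representation of $G$, and denote it together with $Y$ by $\varphi$. The transformation law becomes
\begin{equation}
\delta A_\mu=\partial_\mu\lambda'+[\lambda',A_\mu],\qquad
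\delta b=P(\partial)\lambda'',\qquad \delta\varphi=\lambda\varphi .
\label{normal}
\end{equation}
In \S\S5 and 6, {\it $\fg'$ is any finite-dimensional Lie algebra and $P$ is any matrix of constant-coefficient differential operators.} Lorentz covariance is not assumed there, and $\lambda''$ may stand for the components of a tensor parameter.

\section{Covariant derivatives and field strengths}

The formal parameters that leave the vacuum $\Phi=0$ unchanged make up the {\it residual algebra}
\begin{equation}
\fs=\fg'\oplus\fs'',\qquad
\fs''=\{\lambda''(y):P(\partial_y)\lambda''=0\}.
\end{equation}
It may be infinite dimensional. Its group is $S=G'\times\exp\fs''$.

Let $U=R\otimes\fg^*$ be the space of linear forms in finitely many Taylor coefficients of $\lambda$. Let $Q\subset U$ be the submodule generated by the components of $\partial_\mu\lambda'$ and $P\lambda''$. Then
\begin{equation}
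M=U/Q=\fg'^*\oplus M''
\end{equation}
is the module of linear functions on $\fs$, and $\fs$ is its full dual. Choose a vector-space complement $\tilde M$ of $Q$, consisting of $\fg'^*$ and a subspace of $R\otimes\fz^*$. It defines a projection $\lambda\mapsto\lambda_\fs$ onto $\fs$, by $f(\lambda_\fs)=f(\lambda)$ for $f\in\tilde M$.

For each $f$ in a basis of $Q\cap(R\otimes\fz^*)$, choose a linear form $\sigma_f$ in $b$ and its derivatives with $\sigma_f(P\lambda'')=f(\lambda'')$. It exists by the definition of $Q$. Define a $\fz$-valued series $\ell(y)$ by $f(\ell)=\sigma_f(b)$ and $\ell_\fs=0$. Then
\begin{equation}
\delta\ell=\lambda''-\lambda''_\fs .
\label{ltr}
\end{equation}
For example, if $\delta b_{\mu_1\cdots\mu_N}=\partial_{\mu_1}\cdots\partial_{\mu_N}\lambda$, then $\fs$ consists of the polynomials of degree less than $N$, and we may take
\begin{equation}
\ell=\sum_{n\ge0}\frac{(y\cdot\partial)^n}{(n+N)!}\,
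b_{\mu_1\cdots\mu_N}y^{\mu_1}\cdots y^{\mu_N}.
\label{lN}
\end{equation}

Transform the Taylor series of the fields by $(ue^\ell)^{-1}$, and mark the results by hats. With $\nabla=\partial-A$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-[A_\mu,A_\nu]$, they are
\begin{align}
\hat\varphi&=e^{-\ell}\sum_{n\ge0}\frac{(y\cdot\nabla)^n\varphi}{n!},
\label{hat1}\\
\hat A_\mu&=\sum_{n\ge0}\frac{y^\nu(y\cdot\nabla)^nF_{\nu\mu}}{n!\,(n+2)},\\
\hat b&=b(x+y)-P(\partial_y)\ell .
\label{hat3}
\end{align}
The first two formulas are those of the radial gauge. By (\ref{u}) we have $y\cdot\hat A=0$, so covariant and ordinary derivatives agree along rays, and $y^\nu\hat F_{\nu\mu}=(y\cdot\partial_y+1)\hat A_\mu$.

The coefficients of $u,\ell,\hat A,\hat b,\hat\varphi$ are coordinates on the space of derivatives of the fields. The only restrictions on them are $u(0)=1$, $\ell_\fs=0$, and the linear conditions $y\cdot\hat A=0$ and $\sigma_f(\hat b)=0$. Each new coordinate is a polynomial in finitely many old ones, and conversely.

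By (\ref{utr}) and (\ref{ltr}), the pair $(u,\ell)$ transforms among itself, while the hatted fields transform linearly by the field-independent element $g'(x)\exp\lambda''_\fs$ of $S$. Transformations for which this element is trivial can bring any $(u,\ell)$ to $(1,0)$. Hence an invariant function cannot depend on $(u,\ell)$, and we have:

\begin{theorem}
The strictly invariant Lagrangians for (\ref{normal}) are the $S$-invariant smooth functions of finitely many coefficients of (\ref{hat1})--(\ref{hat3}).
\end{theorem}

For $\fz=0$ this is the known higher-order Utiyama theorem, which Theorem 1 carries over to tensor multiplets. For Hamamoto's fields, (\ref{Y}) gives $Y=\frac12y^\mu y^\nu Y_{\mu\nu}$ with $Y_{\mu\nu}=B_{\mu\nu}-\partial_{(\mu}B_{\nu)}$. This is his $-\tilde F^{(1)}_{\mu\nu}$, and his second covariant derivative is $\nabla_{(\mu}\nabla_{\nu)}\varphi-Y_{\mu\nu}\varphi$.

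\section{Chern--Simons terms}

We compute (\ref{Cker}) by simplifying the complex $W$ in three steps, and then construct the Lagrangians.

{\it First step: restriction to pure gauges.} Multiply the hatted fields by $t\in[0,1]$, keeping $u$ and $\ell$ fixed. By \S5 this map commutes with gauge transformations. The associated de Rham homotopy operator therefore preserves $W$. It follows that restriction to the locus where the hatted fields vanish is an isomorphism on the $\dv$-cohomology of invariant forms.

This locus is the orbit of the vacuum, and its stabilizer is $S$. Restriction to it is the substitution $\Phi=g\cdot0$, which commutes with $\partial_\mu$. Since the degree in $\dd x$ is bounded, restriction is also an isomorphism on $\HH$.

Invariant forms on the orbit are the polynomials in the Taylor coefficients of $\theta=g^{-1}\dv g$ that vanish along $\fs$ and are $S$-invariant. As $\fs''$ is central, we obtain
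\begin{equation}
\HH(W)=\HH\bigl((\Lambda Q)^{G'}\bigr),\qquad \dv\theta=-\theta^2,
\end{equation}
where $f\in Q$ stands for $f(\theta)$ and the superscript denotes invariants.

{\it Second step: Cartan's model.} Introduce a commuting $\fs$-valued variable $m$ of degree two, and put
\begin{equation}
\cW=(\Lambda U\otimes{\rm Sym}\,M)^{G'},\qquad
v\theta=-\theta^2+m,\qquad vm=0 .
\end{equation}
The generators are $f(\theta)$ and $f(m)$ for $f\in U$, with $f(m)=0$ when $f\in Q$. The operators $\partial_\mu$ act through $f$ and commute with $v$. We have $v^2\theta=[\theta,m]$ and $v^2m=0=[m,m]$. Thus $v^2$ is an infinitesimal $G'$ transformation, and it vanishes on $\cW$.

Clearly $(\Lambda Q)^{G'}$ is a subcomplex of $\cW$. Filter both by the number of generators; this filtration is finite in each degree. The leading part of $v$ is $f(\theta)\mapsto f(m)$. It annihilates $Q$ and maps $\tilde M$ isomorphically onto $M$. It is therefore a Koszul differential with cohomology $\Lambda Q$, and its contracting homotopy commutes with $G'$. Hence the inclusion is an isomorphism on $v$-cohomology, and
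\begin{equation}
\HH(W)=\HH(\cW).
\end{equation}

{\it Third step: removal of $\theta$.} The elements of $\cW$ that do not contain $\theta$ form a subcomplex on which $v=0$:
\begin{equation}
I=\bigoplus_{k\ge0}I^k,\qquad I^k=({\rm Sym}^kM)^{G'} .
\end{equation}
Here $I^k$ is the space of invariant polynomials of degree $k$ on $\fs$, and it has degree $2k$ in $\cW$.

The part of $\cW$ with $r\ge1$ factors of $\theta$ is a free $R$-module. Indeed, (\ref{fock}) holds on it if $\xi^\mu$ acts on the derivatives of $\theta$ as it did on those of $\dv\Phi$, and annihilates $m$. So (\ref{free}) applies to $\cW/I$. This complex begins in degree one, with $U^{G'}$. Therefore $\HH^D(\cW/I)=0$ and $\HH^{D+1}(\cW/I)\subset U/\partial U=\fg^*$. The long exact sequence gives
\begin{equation}
0\longrightarrow\HH^{D+1}(I)\longrightarrow\HH^{D+1}(W)
\longrightarrow\fg^* .
\label{exact}
\end{equation}
The last map evaluates $E\cdot\dv\Phi$ at the vacuum on $\dv\Phi=\delta_\theta\Phi$, and discards derivatives of $\theta$. This is the map $\nu$ of (\ref{Cker}). Hence ${\cal C}=\HH^{D+1}(I)$.

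{\it Representatives.} On forms with values in series in $y$, put $\db=\dd-\dd x^\mu\partial/\partial y^\mu$. This operator squares to zero, preserves $\fs$-valued forms, and annihilates Taylor series $\lambda(x+y)$. Define
\begin{equation}
\omega=A-(\db\ell)_\fs,\qquad {\cal F}_t=t\,\db\omega-t^2\omega^2 .
\end{equation}
By (\ref{ltr}), $\delta\omega=\db\lambda_\fs+[\lambda_\fs,\omega]$, so $\omega$ is a connection for $\fs$.

Let $c=\sum_Jc_J\,\dd x^J$ be a $\dd$-closed $(D+1-2k)$-form with coefficients in $I^k$. We regard each $c_J$ as a symmetric $k$-linear form on $\fs$, and write $c(X)$ for $c(X,\dots,X)$. The condition $\dd c=0$ says that $\dd$ acts on $c(X_1,\dots,X_k)$ by the Leibniz rule, with $\db$ acting on the arguments. Define
\begin{equation}
\cL_c\,\dd^Dx=k\int_0^1c(\omega,{\cal F}_t,\dots,{\cal F}_t)\,\dd t .
\label{CS}
\end{equation}

To identify the class of $\cL_c$ we use the transgression formula. Let $\Delta$ be $\dd+\dv$ or $\dd+v$, and let $\bar\Delta$ be the same operator with $\db$ in place of $\dd$. Suppose that $\alpha$ and $\beta$ are $\fs$-valued, of degrees one and two, with $\bar\Delta\beta=0$ and $\bar\Delta^2\alpha=[\alpha,\beta]$. Then $X_t=t\bar\Delta\alpha+t^2\alpha^2-\beta$ satisfies
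\[
\bar\Delta X_t+t[\alpha,X_t]=0,\qquad
\partial_tX_t=\bar\Delta\alpha+t[\alpha,\alpha].
\]
These equations and the invariance of $c$ give
\begin{equation}
c(X_1)-c(X_0)=\Delta\Bigl(k\int_0^1c(\alpha,X_t,\dots,X_t)\,\dd t\Bigr).
\label{trans}
\end{equation}

First take $\Delta=\dd+\dv$, $\alpha=-\omega$ and $\beta=0$. Then (\ref{trans}) shows that the invariant form $\chi=c({\cal F}_1+\dv\omega)$ is closed, and that its part linear in $\dv\Phi$ is $\dv\cL_c\,\dd^Dx$ up to a divergence. So $\chi$ represents $\cL_c$ in $\HH^{D+1}(W)$.

On the orbit of the vacuum, ${\cal F}_1=0$ and $\dv\omega=-g'(\db\theta_\fs)g'^{-1}$. Thus $\chi$ restricts to $(-1)^kc(\db\theta_\fs)$. Now take $\Delta=\dd+v$, $\alpha=\theta_\fs$ and $\beta=m$. Then $X_1=\db\theta_\fs$ and $X_0=-m$, and the integrand in (\ref{trans}) is $G'$-invariant. Hence the restriction of $\chi$ is cohomologous in $\cW$ to $c(m)$. The class of $\cL_c$ is therefore the image of $c$ in (\ref{exact}). This completes the proof of the main result.

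\begin{theorem}
For the law (\ref{normal}), with arbitrary $\fg'$, $P$ and matter representation, the map $c\mapsto\cL_c$ induces an isomorphism
\begin{equation}
\bigoplus_{1\le k\le(D+1)/2}H^{D+1-2k}\bigl(({\rm Sym}^kM)^{G'}\bigr)
\;\cong\;{\cal C}.
\label{main}
\end{equation}
Every Lagrangian with invariant action is thus the sum of a Lagrangian of Theorem 2, terms of the form (\ref{CS}), and a divergence. The cohomology classes of the $c$ are unique.
\end{theorem}

The space ${\cal C}$ does not depend on the matter fields. It depends on the gauge fields only through $\fs$ and the action of translations on it.

For a linear law, $\fg'=0$, the Lagrangian $\cL_c$ is homogeneous of degree $k$, and the $k$th summand of (\ref{main}) is ${\rm Tor}^R_{2k-1}({\rm Sym}^kM,\mathbb R)$. Consequently, {\it for any linear gauge law with constant coefficients, an off-shell invariant vertex of degree $k>(D+1)/2$ can be written in terms of field strengths alone.} In four dimensions this applies to every cubic or higher vertex. It covers higher spins, fields of mixed symmetry, and fracton theories with multipole or subsystem symmetries.

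\section{Lorentz-invariant actions}

We return to the multiplets of \S3. The modules $U$, $Q$, $M$ and the linear forms in the derivatives of $b$ are sums of finite-dimensional Lorentz representations. By complete reducibility, $\tilde M$ and $\sigma$ can be chosen covariantly. All maps and homotopies in \S\S2 and 6 then commute with the Lorentz group. Theorem 3 therefore holds for Lorentz-invariant Lagrangians, with Lorentz-invariant $c$ and a Lorentz-invariant strictly invariant part.

For $k=1$, $\cL_c$ is linear in $A$ and $b$. Up to a divergence it is then a scalar component of $b$. Every such component has an invariant action, because $P(0)=0$.

Next suppose that $k\ge2$ and $q=D+1-2k>0$. We show that every Lorentz-invariant class vanishes. In
\[
{\rm Sym}^kM=\bigoplus_j{\rm Sym}^j\fg'^*\otimes{\rm Sym}^{k-j}M''
\]
the group $G'$ acts only on the first factors, and $R$ only on the second. So $H^q(I^k)$ injects into $H^q({\rm Sym}^kM)$, and it is enough to treat abelian $\fg'$. Then $\cL_c$ is homogeneous of degree $k$.

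The space $U$ and the fields $A$, $b$ decompose into symmetric traceless tensors. For $D\ge3$ these representations are absolutely irreducible and inequivalent for different ranks. Hence $Q$ and $P$ are covariant under reflections as well, and we can choose $\tilde M$ and $\sigma$ to be so.

Lift $c$ to an invariant $q$-form with coefficients in $U^{\otimes k}$. Its components are polynomials in $k$ commuting vectors, of degree $q$ in $\dd x$. By the first fundamental theorem of invariant theory, they are built from the metric and at most one $\epsilon$ tensor. But $q+k=D+1-k<D$, so the indices of an $\epsilon$ tensor cannot be saturated. Thus $c$ and the $D$-form (\ref{CS}) are invariant under reflections, which means that $\cL_c$ is a pseudoscalar.

In momentum space the vertex of $\cL_c$ is a polynomial in $k$ polarization vectors and $k-1$ independent momenta. Since $2k-1<D$, a generic set of these vectors is fixed by a reflection. The vertex therefore vanishes, and $\cL_c$ is a divergence. By Theorem 3 the class of $c$ is zero.

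Only $q=0$ remains, and $H^0$ consists of the translation-invariant elements. We arrive at the following list.

\begin{theorem}
For any multiplet (\ref{h}), (\ref{a}) and any matter fields, the Lorentz-invariant Lagrangians with gauge-invariant action are exactly
\begin{equation}
\cL\simeq\cL_{\rm strict}+(\mbox{a scalar linear in $b$})+\cL_c ,
\end{equation}
with $\cL_{\rm strict}$ a Lorentz-invariant Lagrangian of Theorem 2. The last term is absent for even $D$. For $D=2k-1$, $c$ is any homogeneous polynomial of degree $k$ on $\fs$ that is invariant under $G$ and the Poincar\'e group, and it is uniquely determined by $\cL$.
\end{theorem}

In particular, for Hamamoto's multiplet in four dimensions, and for its extension to any rank, every Lorentz-invariant and gauge-invariant action has a strictly invariant Lagrangian.

We evaluate the last term for the single field
\begin{equation}
\delta b_{\mu_1\cdots\mu_N}=\partial_{\mu_1}\cdots\partial_{\mu_N}\lambda
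\label{rankN}
\end{equation}
in $D=2k-1$ dimensions. An element $c$ of ${\rm Sym}^kM$ is a symmetric polynomial in vectors $p_1,\dots,p_k$, of degree less than $N$ in each. The operator $\partial_\mu$ multiplies it by $\sum_ip_{i\mu}$ and truncates the result. Multiply each monomial of degrees $n_i$ in the $p_i$ by $\prod_it_i^{N-1-n_i}/(N-1-n_i)!$. Translation invariance then reads
\[
\sum_{i=1}^kp_{i\mu}\frac{\partial c}{\partial t_i}=0 .
\]
Since $k<D$, generic $p_i$ are linearly independent, so $c$ does not depend on the $t_i$. It therefore has degree exactly $N-1$ in each $p_i$.

Lorentz invariance makes $c$ a polynomial in the products $p_i\cdot p_j$, which are algebraically independent. Represent each factor $p_i\cdot p_j$ by an edge between vertices $i$ and $j$; a loop adds two to the degree of its vertex. The symmetrized monomials form a basis, labelled by the isomorphism classes of graphs. By (\ref{lN}), $\omega$ is proportional to $y^{\nu_1}\cdots y^{\nu_{N-1}}b_{\nu_1\cdots\nu_{N-1}}$, where $b_{\nu_1\cdots\nu_{N-1}}=\dd x^\mu b_{\mu\nu_1\cdots\nu_{N-1}}$. This gives:

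\begin{theorem}
For the law (\ref{rankN}) in $D=2k-1\ge3$ dimensions, the terms $\cL_c$ of Theorem 4 have a basis labelled by the multigraphs on $k$ unlabelled vertices, loops allowed, in which every vertex has degree $N-1$. The Lagrangian of a graph is $b\wedge\dd b\wedge\cdots\wedge\dd b$, with one factor at each vertex and the tensor indices contracted along the edges.
\end{theorem}

In three dimensions there are $\lceil N/2\rceil$ such terms. For $N=2$ there is one if $D\equiv3\pmod4$ and none otherwise. Thus the three-dimensional term of Ref.~10 is the only nonlinear one, whatever number of derivatives is allowed. For $N=3$ the graphs are unions of cycles, and their number is the number of partitions of $k$.

\section{Summary and Discussion}

We have classified the Lorentz-covariant gauge multiplets of a compact group and determined their invariant actions to all orders in derivatives. A gauged simple factor always has an ordinary connection, and its tensor gauge fields are equivalent to adjoint matter. Abelian factors admit multiplets with a larger residual algebra $\fs$. In every case $\fs$ governs the answer: the strictly invariant Lagrangians are the $S$-invariant functions of (\ref{hat1})--(\ref{hat3}), and the others are counted by (\ref{main}).

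The analysis is local and classical. It leaves open the following questions:\\
---the multiplets of noncompact groups that are not of the form (\ref{h}), (\ref{a});\\
---the classification of nonabelian multiplets without Lorentz covariance;\\
---the quantization of the coefficients of the terms in Theorem 5;\\
---the corresponding results on curved backgrounds.

\section*{References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{\arabic{enumi})}
\item R. Utiyama, Phys. Rev. {\bf 101} (1956), 1597.
\item S. Hamamoto, {\it Gauging Higher Derivatives}, hep-th/9502158.
\item D. J. Eck, Mem. Amer. Math. Soc. {\bf 33} (1981), No.~247; I. Kol\'a\v r, P. W. Michor and J. Slov\'ak, {\it Natural Operations in Differential Geometry} (Springer, 1993).
\item J. Jany\v ska, Rep. Math. Phys. {\bf 58} (2006), 93; see also math/0405488.
\item F. Brandt, N. Dragon and M. Kreuzer, Nucl. Phys. {\bf B332} (1990), 224; M. Dubois-Violette, M. Henneaux, M. Talon and C.-M. Viallet, Phys. Lett. {\bf B289} (1992), 361; G. Barnich, F. Brandt and M. Henneaux, Phys. Rep. {\bf 338} (2000), 439.
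\item M. Henneaux and B. Knaepen, hep-th/9912052; N. Boulanger, T. Damour, L. Gualtieri and M. Henneaux, Nucl. Phys. {\bf B597} (2001), 127.
\item M. Pretko, Phys. Rev. {\bf B98} (2018), 115134; A. Gromov, Phys. Rev. {\bf X9} (2019), 031035.
\item Y. Hirono, M. You, S. Angus and G. Y. Cho, arXiv:2207.00854.
\item A. Prem, M. Pretko and R. Nandkishore, arXiv:1709.09673; Y. You, T. Devakul, S. L. Sondhi and F. J. Burnell, arXiv:1904.11530.
\item E. Bertolini, A. Blasi, N. Maggiore and D. Sacco Shaikh, arXiv:2405.19446.
\item D. Rovere, arXiv:2406.06686.
\item E. A. Ivanov and V. I. Ogievetsky, Lett. Math. Phys. {\bf 1} (1976), 309; E. A. Ivanov, arXiv:1604.01379.
\item M. A. Vasiliev, arXiv:1108.5921.
\item I. M. Anderson, {\it The Variational Bicomplex} (Utah State University, 1989).
\item I. M. Anderson and J. Pohjanpelto, Acta Appl. Math. {\bf 41} (1995), 3; R. Thompson and F. Valiquette, Acta Appl. Math. {\bf 116} (2011), 199.
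\item H. Cartan, in {\it Colloque de topologie (espaces fibr\'es), Bruxelles 1950}, pp.~15 and 57; S.-S. Chern and J. Simons, Ann. Math. {\bf 99} (1974), 48.
\end{enumerate}}
\end{document}
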